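# Equilibrium dynamics of infinitely many charges coupled to the quantized Maxwell field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-relativistic quantum electrodynamics is studied at positive temperature and finite particle density in three dimensions. The matter consists of several species of extended charges, bosons or fermions, with or without Pauli spin. They interact through Coulomb forces, the quantized radiation field, and an arbitrarily weak short range repulsion. It is shown that every thermodynamic limit of the spatially averaged Gibbs states carries a time evolution. This evolution is the limit of the finite volume dynamics and acts by automorphisms on the von Neumann algebra generated by the local, gauge invariant observables at time zero. The limit state satisfies the KMS condition. No restrictions are imposed on temperature, chemical potentials, masses, or the size of the charges, and neither charge symmetry nor an infrared cutoff is needed.

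## 1. Introduction

A plasma in equilibrium with its radiation ought to be described by a KMS state of an infinite dynamical system. In the present article we construct such a system from the Pauli–Fierz Hamiltonian [Sp].

The underlying problem is an old one, even for neutral particles. Limits of time dependent Gibbs correlation functions can be obtained by expansions or by compactness [Ru, Pa], cf. [BR, Sec. 6.3]. The Hilbert space reconstructed from them may, however, be larger than the one generated by the observables at time zero. In that case the initial data do not determine the observables at later times. The obstacle to excluding this possibility is that neither the velocities nor the local particle numbers are bounded.

For continuum fermions a dynamics exists if the interaction is regularized so as to suppress large momenta [NT, GNRS]. For ordinary pair potentials the CAR algebra is not invariant [Si], and a propagation bound was obtained only recently, in one dimension [LLS]. For bosons the dynamics acts on an extension of the resolvent algebra [Bu1]; limits of trapped ensembles are studied in [Bu3]. A construction of both the dynamics and its KMS states is available for lattice bosons [DLL], and the dynamics of lattice gauge theories was constructed in [GR]. For charges in the continuum, the results known to us concern static quantities. They include the thermodynamic limit for Coulomb systems [LiLe], correlation functions of charge symmetric systems [FP], and a lower bound on the free energy in the presence of photons [LiLo].

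We solve the dynamical problem for charges coupled to photons. As in classical equilibrium dynamics [MPP] and in work on lattice bosons [KS, DLL], we truncate the interactions and estimate the error in a stationary state. The Coulomb force is treated as part of the Maxwell energy, which generates a strictly causal evolution. The kinetic energy of the particles is regarded as the interaction and is approximated by finitely many parallel transports.

The main task is to prove the required local bounds. They are obtained from the energy–entropy balance for operations which remove a charge or shift a field, together with an electrostatic inequality valid for arbitrary configurations of charges. The magnetic field needs separate treatment, since a large homogeneous field cannot be reduced by local operations. We control all moments of its gradient, but only the second moment of the field itself. This suffices because the relevant kinetic energies grow only linearly with the field strength.

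Section 2 introduces the model and its observables, and Section 3 contains the local bounds. The truncated dynamics is compared with the true one in Section 4. The main theorem is established in Section 5 and is followed by some concluding remarks. Two technical proofs are given in the appendix.

## 2. Preliminaries

We put $\hbar=c=1$ and write $O(x,r)$ for the open ball of radius $r$ about $x\in\mathbb R^3$. There are finitely many species $s$ of bosons or fermions, of spin $0$ or $1/2$, with masses $m_s>0$, charges $e_s\neq0$ and chemical potentials $\mu_s\in\mathbb R$. The data of particle $j$ are denoted by $m_j,e_j,\mu_j$.

The form factor $\varphi$ is smooth, real and radial, with $\int\varphi=1$, and we put $f_\varphi\doteq\varphi*f$. The pair potentials $v_{st}=v_{ts}$ are smooth, even and non-negative, with $v_{ss}(0)>0$. All these functions have compact support, and the unit of length is chosen so that the supports lie in $O(0,1)$. The inverse temperature $\beta>0$ is fixed. The symbol $\lesssim$ denotes an inequality up to a constant which does not depend on the volume.

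The system is enclosed in a grounded, perfectly conducting cube $\Lambda=(0,L)^3$, $L\in\mathbb N$. Let $\mathbb T=(\mathbb R/2L\mathbb Z)^3$ and let $r$ run through the group generated by the reflections in the coordinate planes. A function $u$, respectively vector field $f$, on $\mathbb T$ is called *odd* if $u(rx)=\det r\,u(x)$, respectively $f(rx)=\det r\; rf(x)$. Odd extension from $\Lambda$ implements the boundary conditions.

Let $\{a_\nu\}$ be a real basis of the odd, divergence free fields, orthonormal in $L^2(\Lambda)$, with $-\Delta a_\nu=\varpi_\nu^2a_\nu$. There is no zero mode. In terms of canonical pairs $q_\nu,p_\nu$ on the photon Fock space,
$$
A=\sum_\nu q_\nu a_\nu,\quad B=\operatorname{curl}A,\quad E^\perp=-\sum_\nu p_\nu a_\nu,\quad H_f=\tfrac12\sum_\nu(p_\nu^2+\varpi_\nu^2q_\nu^2-\varpi_\nu).
$$
Given the particle positions, let $u$ be the odd solution of $-\Delta u=\sum_{j,r}\det r\,e_j\varphi(\cdot-rx_j)$. We put
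$$
E\doteq E^\perp-\nabla u,\qquad \Phi\doteq u_\varphi,\qquad H_0\doteq H_f+\tfrac12\int_\Lambda|\nabla u|^2 .
$$
One has $\Phi(x)=\sum_{j,r}\det r\,e_j\,c_L(x-rx_j)$, where $c_L$ has Fourier coefficients $\hat\varphi(k)^2/k^2$, $k\ne0$. Since $k^{-2}$ is locally integrable, $c_L$, its derivatives, and the potential $u$ of a single charge are bounded uniformly in $L$. So are the $L^2$-Sobolev norms of $\nabla c_L$ on $\mathbb T$.

The kinetic momenta are $\Pi_j=-i\nabla_j-e_jA_\varphi(x_j)$. Let $D_j=\sigma_j\cdot\Pi_j$ for spin $1/2$. For spin $0$ let $D_j$ be the column vector $\Pi_j$ and put $\sigma_j=0$. The Hamiltonian, with Dirichlet conditions for the particles, is
$$
H=H_0+\sum_j(T_j-\mu_j)+\sum_{i<j}v_{ij}(x_i-x_j),\qquad T_j=\frac{D_j^*D_j}{2m_j}=\frac{\Pi_j^2-e_j\sigma_j\cdot B_\varphi(x_j)}{2m_j}. \tag{2.1}
$$
For fixed particle numbers it is selfadjoint on the intersection of the domains of $H_f$ and the Dirichlet Laplacian [Ma]. We put $\alpha_t\doteq\operatorname{Ad}e^{itH}$ and $\alpha^0_t\doteq\operatorname{Ad}e^{itH_0}$.

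Let $N$ be the total particle number, $N_x$ the number of particles in $O(x,10)$, and $n_c$ their number in a unit lattice cube $c$. Unrestricted sums over $x$ extend over the lattice points within distance $10$ of $\Lambda$. We put $V_j\doteq\sum_iv_{ij}(x_j-x_i)$, including the term $i=j$. Dividing $c$ into small cubes and treating each species separately, one finds
$$
n_c^{\,p+1}\lesssim\sum_{x_j\in c}V_j^{\,p},\qquad p\geq0. \tag{2.2}
$$

The smeared fields $E(f)=\int_\Lambda E\cdot f$ and $B(f')=\int_\Lambda B\cdot f'$ commute with the positions and satisfy the local relations
$$
i[E(f),\Pi_j]=e_jf_\varphi(x_j),\qquad i[E(f),B(f')]=-\int_\Lambda f\cdot\operatorname{curl}f',\qquad [B(f'),\Pi_j]=0. \tag{2.3}
$$
The longitudinal part of $f$ enters in the first relation through $\nabla u$.

**Definition:** The *basic observables* are the operators
$$
W(\zeta)\doteq e^{i(E(f)+B(f'))},\qquad \chi(N(\vartheta)),\qquad \sum_{j\in s}h(x_j)\,e^{iz\cdot\Pi_j}\,\chi(N(\vartheta)). \tag{2.4}
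$$
Here $\zeta=(f,f')$ is a pair of real test fields, $\chi\in C_c^\infty(\mathbb R)$, $z\in\mathbb R^3$, and $h$ is a test function with values in the spin matrices. Moreover, $N(\vartheta)=\sum_j\vartheta(x_j)$ for a test function $\vartheta\ge0$. In the last operator, $\vartheta=1$ on the segments $[x,x+z]$, $x\in\operatorname{supp}h$. A basic observable is *localized* in $O\subset\Lambda$ if $O$ contains the unit neighborhoods of the supports of $f,f',\vartheta$. The von Neumann algebra generated by those localized in $O$ is denoted by $\mathfrak R(O)$.

The operator $e^{iz\cdot\Pi_j}$ is a translation of particle $j$ multiplied by a straight Wilson line. The basic observables are bounded uniformly in $L$, since the last sum in (2.4) involves at most $N(\vartheta)$ particles. For fixed particle numbers they leave the domain of $H$ invariant. By (2.3), the algebras of disjoint regions commute.

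We also need the dressed operators
$$
X=\sum_{j\in s}h(x_j)\,W(\zeta_{x_j})\,e^{iz\cdot\Pi_j}\,\chi(N(\vartheta)), \tag{2.5}
$$
where $\zeta_y$ is the translate of $\zeta$ by $y$. Decompose $h$ by a smooth partition of unity of mesh $\delta$, and replace $\zeta_{x_j}$ in each piece by its value at a fixed point of that piece. This gives polynomials $X_\delta$ in the basic observables which converge strongly to $X$. So $X$ is a local operator as well.

**Lemma 2.1.** *The group $\alpha^0$ maps Weyl operators to Weyl operators, and operators of the form (2.5) to operators of that form. It enlarges localization regions by at most $|t|+2$. The new test functions are smooth in $t$ and independent of $L$. These statements hold as long as the enlarged regions lie in $\Lambda$.*

*Proof.* The positions are constant under $\alpha^0$, whereas $\dot E=\operatorname{curl}B$ and $\dot B=-\operatorname{curl}E$. This system has propagation speed one, which proves the claim for Weyl operators.

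By (2.3), conjugation with $S=e^{iz\cdot\Pi_j}$ leaves $B$ fixed and replaces $E$ by $E-\lambda_{x_j}$, where $\lambda(y)=e_jz\int_0^1\varphi(y-\tau z)\,d\tau$. Hence
$$
SH_0S^*=H_0-E(\lambda_{x_j})+\tfrac12\|\lambda\|_2^2. \tag{2.6}
$$
Since the commutators of the fields are numbers, $\alpha_t^0(S)S^*$ is a phase times $\exp\big(i\int_0^t\alpha^0_{t'}(E(\lambda_{x_j}))\,dt'\big)$. The phase depends neither on $x_j$ nor on $L$. The statement now follows from the Weyl relations. ∎

We denote expectation values in the Gibbs state $\varrho=e^{-\beta H}/\operatorname{Tr}e^{-\beta H}$ by $\langle\,\cdot\,\rangle$.

**Lemma 2.2.** *The Gibbs state exists, $H$ and $N$ have finite moments of all orders, and*
$$
\Big\langle H_0+\sum_jT_j+\sum_xN_x^2+\sum_x\sup_{O(x,10)}|f*\mathcal F|^2\Big\rangle\lesssim|\Lambda|
$$
*for every test function $f$ and every component $\mathcal F$ of $E^\perp$, $\nabla u$, or $\nabla A$.*

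*Proof.* By the Sobolev inequality and the mode expansion, the last sum is $\lesssim H_0+|\Lambda|$. In particular, $\sum_j|B_\varphi(x_j)|\lesssim\sum_xN_x^2+H_0+|\Lambda|$. Together with $T_j\ge0$ and (2.2), this gives
$$
H+C|\Lambda|\gtrsim H_0+\sum_j(T_j+\Pi_j^2)+\sum_xN_x^2 .
$$
In the representation where the $q_\nu$ are diagonal, the diamagnetic inequality and the Trotter formula yield
$$
|e^{-t(\sum\Pi_j^2+H_f)}\xi|\le e^{-t(-\Delta+H_f)}|\xi|.
$$
Such a domination implies the corresponding inequality for Hilbert–Schmidt norms. So, up to a factor $e^{C|\Lambda|}$, the partition function $Z(\beta)$ is bounded by that of free photons and of ideal Bose gases with a fixed negative chemical potential. Thus $1\le Z(\beta)\le e^{C_\beta|\Lambda|}$ for all $\beta>0$. The claims follow from $\langle e^{\beta H/2}\rangle=Z(\beta/2)/Z(\beta)$, Jensen's inequality, and $[H,N]=0$. ∎

## 3. Removal of charges and local bounds

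We regard $\Omega\doteq\varrho^{1/2}$ as a vector in the space of Hilbert–Schmidt operators, on which the Liouvillian acts by $\mathcal LY=HY-YH$. Let $\mathcal E(X)$ be the quadratic form of $\mathcal L$ at $X\Omega$. In an eigenbasis of $H$ one sees that $\|e^{-\beta\mathcal L/2}X\Omega\|=\|X^*\Omega\|$. Since $t\geq-\tau-e^{-\tau-t}$ for real $t,\tau$, it follows that
$$
\|1(\mathcal L\le-t)X\Omega\|^2\le e^{-\beta t}\|X^*\Omega\|^2, \tag{3.1}
$$
$$
\beta\,\mathcal E(X)\geq-\tau\|X\Omega\|^2-e^{-\tau}\|X^*\Omega\|^2. \tag{3.2}
$$
The second relation is a version of the energy–entropy inequality of Roepstorff, Araki and Sewell, cf. [BR, Sec. 5.3.1].

Up to a bounded term, the potential energy released by removing particle $j$ is
$$
g_j\doteq e_j\Phi(x_j)+V_j .
$$
We shall remove particles at a rate $G_j^2$. A *weight* consists of one Lipschitz function $G(y)\ge0$ for each species, which also depends on the $q_\nu$ and, symmetrically within each species, on the positions of the other particles. The function and its gradient are assumed to be bounded by a polynomial in $N$. We write $G_j$ for its value at $y=x_j$, and $\nabla G_j$ for the gradient with respect to all positions and all $q_\nu$. The following consequence of (3.2) is proved in Sec. A.1.

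**Lemma 3.1.** *There is a constant $C$ such that for all $L$ and all weights*
$$
\sum_j\frac{\|G_jD_j\Omega\|^2}{4m_j}+\Big\langle\sum_jG_j^2g_j\Big\rangle\le C|\Lambda|+C\Big\langle\sum_j\big(G_j^2\log(2+G_j)+|\nabla G_j|^2\big)\Big\rangle .
$$

This gives information on the positive parts $g_j^+$. It does not directly exclude dense clusters in which each particle is bound by the others. They are ruled out by an electrostatic inequality. Let
$$
\Gamma(x)\doteq(\kappa/2)^3e^{-\kappa(|x_1|+|x_2|+|x_3|)},\qquad U\doteq(\Gamma*u^2)^{1/2},
$$
where the convolution is taken on $\mathbb R^3$. On $O(x,1)$, the potential $\Phi$ and each of its derivatives are $\lesssim U(x)$.

**Lemma 3.2.** *One can fix $\kappa>0$ such that for every $p>1$, uniformly in the configuration,*
$$
\sum_j\big(U(x_j)+V_j\big)^p\lesssim\sum_j(g_j^+)^p .
$$

*Proof.* We may assume $u\neq0$. We test the Poisson equation with a nonlocal substitute for the powers of $u$ used in Moser's method. Put $w\doteq\Gamma*U^{p-1}$, $w_j=w(x_j)$, $\Phi_j=\Phi(x_j)$, and
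$$
I\doteq\int_\Lambda w|\nabla u|^2+\sum_jw_j\big(|e_j\Phi_j|+V_j\big).
$$
The functions $U,w$ are periodic and reflection invariant, and their logarithms have Lipschitz constants at most $2\kappa$. By the symmetry of the convolution,
$$
\int_\Lambda\nabla w\cdot\nabla(u^2)=\int_\Lambda\nabla(U^{p-1})\cdot\nabla(U^2)\geq0 .
$$
Consequently
$$
\int_\Lambda w|\nabla u|^2\le\int_\Lambda wu\,(-\Delta u)=\sum_je_j(wu)_\varphi(x_j). \tag{3.3}
$$
The Poincaré inequality on a unit ball gives
$$
|(wu)_\varphi(x_j)-w_j\Phi_j|\lesssim\kappa\,w_j\big(|\Phi_j|+\|\nabla u\|_{L^2(O(x_j,1))}\big).
$$
We sum these errors cube by cube, using $n_ct\le n_c^2+t^2$ and (2.2). The sum is $\lesssim\kappa I$, with a constant independent of $p$ and of $\kappa\le1$. Distinguishing the two signs of $e_j\Phi_j$, one checks that
$$
e_j\Phi_j\le2g_j^+-\tfrac12(|e_j\Phi_j|+V_j).
$$
For small $\kappa$, which we now fix, (3.3) therefore implies
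$$
I\lesssim\sum_jw_jg_j^+. \tag{3.4}
$$

For a lower bound on $I$, fix $x$ and put
$$
\bar u=(\Gamma*u)(x),\qquad \delta^2=(\Gamma*|\nabla u|^2)(x),\qquad \Gamma_j=\Gamma(x-x_j),\qquad n(x)={\sum_j}'\,\Gamma_j .
$$
The prime indicates that all reflected and periodic images are included, with the same values of $|\Phi_j|$ and $V_j$. The exponential distribution satisfies the Poincaré inequality $\int\Gamma(x-y)|u(y)-\bar u|^2dy\le4\kappa^{-2}\delta^2$ [BL]. Hence $U(x)\lesssim|\bar u|+\delta$. Furthermore, $|\bar u|\lesssim|\Phi_j|+\|u-\bar u\|_{L^2(O(x_j,1))}$, and $n(x)^2\lesssim\sum'_j\Gamma_jV_j$ by (2.2). Summing again cube by cube, we obtain
$$
U(x)\,n(x)\lesssim\delta^2+{\sum_j}'\,\Gamma_j\big(|e_j\Phi_j|+V_j\big).
$$
Multiplication by $U(x)^{p-1}$ and integration over $\Lambda$ yield $J\doteq\sum_j(\Gamma*U^p)(x_j)\lesssim I$.

Now $w_j^{p/(p-1)}\le(\Gamma*U^p)(x_j)$, so (3.4) and Hölder's inequality give $J\lesssim\sum_j(g_j^+)^p$. Finally, $U(x_j)^p\lesssim(\Gamma*U^p)(x_j)$ and $V_j\lesssim g_j^++U(x_j)$. ∎

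**Proposition 3.3.** *For every $p\geq1$,*
$$
\Big\langle\sum_j(U(x_j)+V_j)^p+\sum_xN_x^p\Big\rangle\lesssim|\Lambda|.
$$

*Proof.* It suffices to consider $p=2d+1$ with $d\ge2$. We apply Lemma 3.1 to $G_j=(g_j^+)^d$. All terms are finite by Lemma 2.2, and Young's inequality gives
$$
\Big\langle\sum_j(g_j^+)^p\Big\rangle\lesssim|\Lambda|+\Big\langle\sum_j|\nabla g_j|^{2p/3}\Big\rangle .
$$
Here
$$
|\nabla g_j|^2\lesssim U(x_j)^2+N_{x_j}^2+\sum_{i,r}|\nabla c_L(x_j-rx_i)|^2 .
$$
By the Sobolev bounds on $\nabla c_L$, the last sum is dominated by a convolution of the occupation numbers with a sequence of bounded $\ell^1$-norm. The inequalities of Hölder and Young and (2.2) thus imply
$$
\sum_j|\nabla g_j|^{2p/3}\lesssim\sum_j(U(x_j)+V_j)^{2p/3}.
$$
By Lemma 3.2, this term can be absorbed on the left at the cost of a multiple of $\langle N\rangle\lesssim|\Lambda|$. Another application of that lemma and of (2.2) completes the proof. ∎

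We turn to the fields, where shifts take the place of removals. From now on $\chi_1\in C_c^\infty(-1,1)$ is a fixed non-negative function with $\sum_{n\in\mathbb Z}\chi_1(t-n)^2=1$. We shall use the IMS identity
$$
\|DG\xi\|^2-\operatorname{Re}\langle DG^2\xi,D\xi\rangle=\|[D,G]\xi\|^2, \tag{3.5}
$$
valid if $G=G^*$ commutes with $[D,G]$. It will be applied to the $D_j$ and to the photon annihilation operators.

**Proposition 3.4.** *For every test function $f$ and every $p\ge1$,*
$$
\int_\Lambda\big\langle|f*E^\perp(z)|^p+|f*\nabla B(z)|^p\big\rangle\,dz\lesssim|\Lambda| .
$$

*Proof.* Let $Q=Q_z$ be a component, with either sign, of $f*E^\perp(z)$ or of $f*\operatorname{curl}B(z)$. Then $Q=-\sum f_\nu p_\nu$, respectively $Q=\sum\varpi_\nu^2f_\nu q_\nu$, with $f_\nu=\int_\Lambda a_\nu\cdot f_z$. The odd field $f_z$ has uniformly bounded derivatives and vanishes in $\Lambda$ outside a ball of fixed radius about $z$.

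Let $p=2d+1\geq5$, $\bar Q=\min(Q^+,t)$ with $t<\infty$, and $G(Q)=\bar Q^d$. We apply (3.2), with $\tau=4n$, to
$$
X_n=S\,\chi_1(\log(1+G)-n)\,G,\qquad n\in\mathbb N_0,
$$
for a unitary $S$, and sum over $n$. Note that $\|X_n\|\le e^{n+1}$.

In the electric case let $S=\exp(i\sum f_\nu q_\nu)$, so that $S^*HS=H-Q+O(1)$. With (3.5) we get
$$
\langle G^2Q\rangle\lesssim1+\langle G^2\log(2+G)+G'^2\,c_z\rangle,\qquad c_z\doteq1+\sum_j|(f_z^\perp)_\varphi(x_j)|^2,
$$
where $f_z^\perp=\sum f_\nu a_\nu$. Since $c_z$ commutes with $Q$, this implies $\langle\bar Q^p\rangle\lesssim\langle c_z^{p/3}\rangle$. The transverse projection commutes with translations and reflections and contracts the $L^2$-Sobolev norms on $\mathbb T$. So the convolution argument in the preceding proof gives $\int_\Lambda\langle c_z^{p/3}\rangle\,dz\lesssim|\Lambda|$.

In the magnetic case let $S=e^{-iE(f_z)}$. It shifts $q_\nu$ by $-f_\nu$ and $\Pi_j$ by $e_j(f_z)_\varphi(x_j)$. Let $\theta_z$ be the translate by $z$ of a fixed cutoff function, equal to $1$ wherever $(f_z)_\varphi\ne0$ in $\Lambda$. Then
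$$
\langle G^2Q\rangle\lesssim1+\Big\langle G^2\Big(\log(2+G)+\sum_j\theta_z(x_j)\Big)+G'^2\Big\rangle+\sum_j\|\theta_z(x_j)\,G\,D_j\Omega\|^2 .
$$
We sum over $z\in(z_0+\mathbb Z^3)\cap\Lambda$. The last term is estimated by Lemma 3.1 with $G_j^2=\sum_z\theta_z(x_j)^2G(Q_z)^2$, using $-g_j\lesssim U(x_j)$. The result is
$$
\sum_z\langle\bar Q_z^p\rangle\lesssim|\Lambda|+\sum_z\Big\langle(1+\bar Q_z)^{p-1/2}\Big(1+\sum_{x_j\in\operatorname{supp}\theta_z}(1+U(x_j))\Big)\Big\rangle .
$$
By Young's inequality and Proposition 3.3, the left hand side is $\lesssim|\Lambda|$. We then integrate over $z_0$ in a unit cube.

In both cases we let $t\to\infty$. To pass from $\operatorname{curl}B$ to $\nabla B$, we use the Calderón–Zygmund inequality $\|\nabla Y\|_{L^p(\mathbb T)}\le C_p\|\operatorname{curl}Y\|_{L^p(\mathbb T)}$, valid for divergence free $Y$ and $1<p<\infty$. Its constant is independent of $L$ by scaling. ∎

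By the Sobolev inequality, the same bounds hold for local suprema of these smeared fields and their derivatives. Our last estimate shows that the kinetic momenta are at most of order $|B_\varphi|^{1/2}$. Its proof is given in Sec. A.2.

**Proposition 3.5.** *Let $\Lambda^\circ$ be the set of points of $\Lambda$ at distance greater than $2$ from the walls. For $M\in\mathbb N_0$ and $k=1,2,3$, uniformly in $b\geq1$,*
$$
\sum_j\big\|1\big(x_j\in\Lambda^\circ,\ |B_\varphi(x_j)|\le b\big)\,\Pi_{j,k}^M\,\Omega\big\|^2\lesssim b^M|\Lambda| .
$$

## 4. Truncated interactions and propagation

We now place the origin at a point $a$, uniformly distributed over the set $\Lambda'$ of points of $\Lambda$ at distance greater than $\sqrt L$ from the walls. All positions are measured from $a$, and the mean over $a$ is denoted by $\operatorname{av}$. The preceding estimates then become bounds of order one on local quantities.

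Let $R$ be large and put
$$
b=R^{4/5},\qquad K=R^{21/50},\qquad n=R^{3/50}.
$$
We always assume $\sqrt L>4R$. The constants in this section do not depend on $R$.

Let $Y_x\doteq1+\sup_{O(x,10)}|B_\varphi|$, let $\theta_x$ be the translate of any fixed function in $C_c^\infty(O(0,5))$, and let $w\geq0$ be a function of $N_x$ and the $q_\nu$. Then
$$
\operatorname{av}\sum_j\|w\,\Pi_{j,k}^M\,\theta_x(x_j)\Omega\|^2\lesssim\big(\operatorname{av}\langle N_xw^4Y_x^{2M+1}\rangle\big)^{1/2}. \tag{4.1}
$$
Indeed, summing the bounds of Proposition 3.5 over dyadic field strengths gives
$$
\operatorname{av}\sum_j\|Y_x^{-M-1/2}\,\Pi_{j,k}^{2M}\,\theta_x(x_j)\Omega\|^2\lesssim1 .
$$
Neither $w$ nor $Y_x$ varies with $x_j$ on the support of $\theta_x$. So (4.1) follows by partial integration and the Cauchy–Schwarz inequality.

Strong magnetic fields are eliminated by a filter. Let $F_0\in C_c^\infty(O(0,2))$ take values in $[0,1]$ and equal $1$ on $O(0,1)$, and put
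$$
F\doteq\prod_{y\in b\mathbb Z^3\cap O(0,3R)}F_0\big(B_\varphi(y)/b\big).
$$
The grid is so coarse that the filter hardly disturbs stationarity.

**Lemma 4.1.** *One has*
$$
\operatorname{av}\big(\|(1-F)\Omega\|^2+\|[H,F]\Omega\|^2\big)\lesssim R^{-2/5},
$$
*and $\operatorname{av}\langle F^2Y_x^p\rangle\lesssim b^p$ for $|x|\le2R$, $p\geq1$.*

*Proof.* There are $\lesssim R^{3/5}$ grid points. Lemma 2.2 and Chebyshev's inequality give $\operatorname{av}\|(1-F)\Omega\|^2\lesssim R^{3/5}b^{-2}$.

The commutator $[H,F]=[H_f,F]$ consists of first and second order terms. Each grid point contributes first order terms, which are operators of norm $O(b^{-1})$ multiplied from the right by components of $\operatorname{curl}E_\varphi(y)$. Each pair of points contributes an operator of norm $O(b^{-2})$. Since $R^{3/5}/b=R^{-1/5}$, the first statement follows.

On the support of $F$, one has $|B_\varphi(y)|\le2b$ at a grid point $y$ within distance $b$ of $x$. We integrate $\nabla B_\varphi$ from $y$ to the points of $O(x,10)$. Minkowski's inequality and Proposition 3.4 give the second statement. ∎

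Let $\theta_x\in C_c^\infty(O(x,2))$, $x\in\mathbb Z^3$, be translates forming a partition of unity. The local matter energies are
$$
h_x\doteq\sum_j\Big(\frac{\theta_x(x_j)\Pi_j^2+\Pi_j^2\theta_x(x_j)}{4m_j}-\frac{e_j\theta_x(x_j)}{2m_j}\,\sigma_j\cdot B_\varphi(x_j)+\frac{\theta_x(x_j)}2\sum_{i\neq j}v_{ij}(x_i-x_j)\Big).
$$
Fix $M=300$. By matching Taylor coefficients, choose real trigonometric polynomials $t_1,t_2$ with frequencies in $[-1,1]$ such that $|t_d(\lambda)-\lambda^d|\lesssim|\lambda|^M$ on $\mathbb R$. Let $\tilde h_x$ arise from $h_x$ by the substitutions
$$
\Pi_{j,k}^2\to K^2t_2(\Pi_{j,k}/K),\qquad B_{\varphi,k}\to K^2t_1(B_{\varphi,k}/K^2).
$$
Let $\vartheta_x\in C_c^\infty(O(x,5))$ be translates equal to $1$ on $O(x,4)$, and let $\chi_0\in C_c^\infty(\mathbb R)$ equal $1$ on $[0,1]$, all with values in $[0,1]$. We define
$$
\hat h_x\doteq\tilde h_x\,\chi_0\big(N(\vartheta_x)/n\big).
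$$
The two factors commute, so $\hat h_x$ is selfadjoint. Its kinetic and spin parts are finite sums of operators of the form (2.5). Its potential part is a norm limit of polynomials in basic observables, uniformly in $L$, as one sees by expanding $\theta_x(y)v_{st}(y'-y)$ in products of test functions. Moreover,
$$
\hat h_x\in\mathfrak R(O(x,7)),\qquad\|\hat h_x\|\lesssim nK^2+n^2\lesssim R^{9/10}. \tag{4.2}
$$

**Lemma 4.2.** *For $|x|\le2R$ one has $\operatorname{av}\|(h_x-\hat h_x)F\Omega\|^2\lesssim R^{-8}$.*

*Proof.* Put $d(\lambda)=\lambda^2-K^2t_2(\lambda/K)$, so that $|d(\lambda)|\lesssim K^{2-M}|\lambda|^M$. Up to constant factors, the kinetic part of $h_x-\tilde h_x$ consists of the terms
$$
\theta_x(x_j)\,d(\Pi_{j,k})\,\vartheta_x(x_j)+d(\Pi_{j,k})\,\theta_x(x_j).
$$
At any configuration at most $N_x$ values of $j$ contribute. We apply (4.1) with $w=N_x^{1/2}F$. By Proposition 3.3 and Lemma 4.1, the mean square norm of this part on $F\Omega$ is $\lesssim K^{4-2M}b^{M+1/2}$. For the spin part it is $\lesssim K^4(b/K^2)^{2M}$. Both are $\lesssim R^{-8}$, since $b/K^2=R^{-1/25}$.

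Finally, for every $p$,
$$
\operatorname{av}\|(\tilde h_x-\hat h_x)F\Omega\|^2\lesssim K^4\operatorname{av}\langle N_x^4\,1(N_x>n)\rangle\lesssim K^4n^{-p}.
$$
This is $\lesssim R^{-8}$ for large $p$. ∎

Let $\hat H\doteq H_0+\sum_{|x|\le R}\hat h_x$ and $\hat\alpha_t\doteq\operatorname{Ad}e^{it\hat H}$. The trace norm is denoted by $\|\cdot\|_1$.

**Proposition 4.3.** *Let $X$ be a polynomial in basic observables and let $t\in\mathbb R$. For large $R$, uniformly in $L>16R^2$,*
$$
\operatorname{av}\big\|\Omega\big(\alpha_t(X)-\hat\alpha_t(X)\big)\Omega\big\|_1\lesssim R^{-1/5}.
$$

*Proof.* We take $t>0$, negative times being analogous. Put $X_s=\hat\alpha_s(X)$, $0\le s\le t$. Then $X_s=V(s)\alpha_s^0(X)V(s)^*$, where
$$
\dot V(s)=iV(s)\sum_{|y|\le R}\alpha_s^0(\hat h_y),\qquad V(0)=1.
$$
By Lemma 2.1 there is a radius $r_t$, independent of $R$, such that $\alpha^0_s(\hat h_y)\in\mathfrak R(O(y,r_t))$ and $\alpha^0_s(X)\in\mathfrak R(O(0,r_t))$. In particular, $X_s\in\mathfrak R(O(0,R+r_t))$.

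We first apply the argument of Lieb and Robinson [LR] in the interaction picture, cf. [NRSS]. Fix $x$ with $R<|x|\le2R$. Let $C_y(s)$ be the supremum of $\|[V(s)YV(s)^*,\hat h_x]\|$ over the unit ball of $\mathfrak R(O(y,r_t))$. Locality, the Jacobi identity and (4.2) give
$$
C_y(s)\le C_y(0)+CR^{9/10}\sum_{|y'-y|\le2r_t,\ |y'|\le R}\int_0^sC_{y'}(s')\,ds' .
$$
One has $C_y(0)=0$ for $|y-x|>r_t+7$. Iteration therefore yields, with $c>0$,
$$
\|[X_s,\hat h_x]\|\lesssim R\sum_{l\geq cR}\frac{(C'R^{9/10})^l}{l!}\lesssim e^{-R}. \tag{4.3}
$$

Next, we decompose
$$
H-\hat H=\sum_{|x|\le2R}(h_x-\hat h_x)+\sum_{R<|x|\le2R}\hat h_x+H_{\rm out}. \tag{4.4}
$$
Apart from the chemical potentials, $H_{\rm out}$ involves only particles outside $O(0,2R-3)$. On the domain of $H$ at fixed particle numbers, it commutes with the basic observables localized in $O(0,2R-5)$. The relation $\langle H_{\rm out}\xi,Y\eta\rangle=\langle\xi,YH_{\rm out}\eta\rangle$ is stable under weak limits in $Y$. So it holds for $Y=X_s$.

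Let $Y$ now be any operator of norm at most one. Put $Y_s=\alpha_{s-t}(Y)$ and $f(s)=\langle F\Omega,X_sF\Omega\,Y_s\rangle$. Up to an error $4\|X\|\,\|(1-F)\Omega\|$,
$$
f(0)-f(t)=\operatorname{Tr}\big(\Omega(\alpha_t(X)-\hat\alpha_t(X))\Omega\,Y\big).
$$
To justify differentiation, we first restrict $\Omega$ to a bounded range of particle numbers. By the domain property of $H$, all vectors below are then Hilbert–Schmidt, and the restriction can be removed in the resulting estimate. We have
$$
f'(s)=i\langle\Theta,X_sF\Omega Y_s\rangle-i\langle F\Omega,X_s\Theta Y_s\rangle,
$$
where
$$
\Theta\doteq\hat HF\Omega-F\Omega H=[H,F]\Omega-(H-\hat H)F\Omega .
$$
When (4.4) is inserted, the contributions of $H_{\rm out}$ cancel. Thus
$$
|f'(s)|\le2\|X\|\Big(\|[H,F]\Omega\|+\sum_{|x|\le2R}\|(h_x-\hat h_x)F\Omega\|\Big)+\sum_{R<|x|\le2R}\|[X_s,\hat h_x]\| .
$$
This bound does not depend on $Y$. The statement follows from (4.3) and the two preceding lemmas. ∎

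## 5. Limit states and dynamics

On the von Neumann algebra $\mathfrak M_L$ of bounded measurable operator functions of $a\in\Lambda'$, we consider the faithful normal state $\omega_L\doteq\operatorname{av}\langle\,\cdot\,\rangle$. Its modular group is $t\mapsto\alpha_{-\beta t}$.

Each formula (2.4), with test functions placed relative to $a$, defines a bounded sequence $(X_L)$ with $X_L\in\mathfrak M_L$. Here we disregard the finitely many $L$ for which the localization region does not fit into the cavity. These sequences generate the \*-algebra $\mathfrak A$ of *local observables at time zero*. Given a free ultrafilter $\mathcal U$ on $\mathbb N$, we obtain a *limit state* $\omega\doteq\lim_{\mathcal U}\omega_L$ on $\mathfrak A$. Every accumulation point of the $\omega_L$ is of this form.

An algebra containing the observables at all times is provided by Ocneanu's ultraproduct. For bounded sequences put
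$$
|X|^2\doteq\lim_{\mathcal U}\omega_L(X_L^*X_L+X_LX_L^*).
$$
Let $\mathcal J$ be the set of sequences with $|X|=0$, and let $\mathcal N$ be the set of those with $X\mathcal J\cup\mathcal JX\subset\mathcal J$. We call a bounded sequence *band limited* if the Arveson spectra of its members with respect to $\alpha$ lie in a common compact set. We use the following facts from [AH, Secs. 3, 4].

- The quotient $\mathfrak M^{\mathcal U}\doteq\mathcal N/\mathcal J$ is a von Neumann algebra, on which $\lim_{\mathcal U}\omega_L$ is a faithful normal state.
- Its modular group is given by the termwise action of the modular groups of the $\omega_L$.
- A bounded sequence belongs to $\mathcal N$ if and only if it is a limit, in the seminorm $|\cdot|$, of band limited sequences.

We let $\mathfrak M^{\mathcal U}$ act on its GNS space, with cyclic and separating vector $\Omega_{\mathcal U}$.

**Lemma 5.1.** *One has $\mathfrak A\subset\mathcal N$.*

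*Proof.* Let $X$ be a basic observable and put $F_b=F_0(B_\varphi(0)/b)$, where $b\geq1$ is now arbitrary. By Lemma 2.2, $\operatorname{av}\|X(1-F_b)\Omega\|^2\lesssim b^{-2}$. We claim that, for fixed $b$, the vector
$$
\mathcal LXF_b\Omega=[H,X]F_b\Omega+X[H,F_b]\Omega
$$
is bounded in mean square, uniformly in $L$. The second term is treated as in Lemma 4.1. The commutator in the first term is computed from (2.3), (2.6) and
$$
e^{iz\cdot\Pi_j}\,\Pi_j\,e^{-iz\cdot\Pi_j}=\Pi_j+e_j\int_0^1z\times B_\varphi(x_j+\tau z)\,d\tau .
$$
It involves only a bounded region, independent of $L$. After momenta and electric fields are moved to the right, it consists of three kinds of terms.

1. There are terms dominated by polynomials in finitely many $N_x$, $Y_x$ and local suprema of $\nabla B_\varphi$. On $F_b\Omega$ these quantities have bounded moments of all orders, by Propositions 3.3 and 3.4.
2. There are terms linear in $\Pi_{j,k}\theta_x(x_j)$, with coefficients dominated by a finite sum of the $Y_{x'}$. They are controlled by (4.1), the sum over $j$ being handled as in Lemma 4.2.
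3. There are smeared fields multiplied by bounded operators. They are controlled by Lemma 2.2, since their commutators with $F_b$ are bounded.

This proves the claim. Consequently the averaged spectral measures of $\mathcal L$ in the vectors $X\Omega$ are tight, uniformly in $L$. The same holds for $X^*$, which is also a basic observable. Smearing $X$ in time with an approximate identity whose Fourier transforms have compact support therefore yields band limited approximations in $|\cdot|$. ∎

Let $\mathfrak M\subset\mathfrak M^{\mathcal U}$ be the von Neumann algebra generated by $\mathfrak A$. We note that a bounded sequence $X$ which is a $|\cdot|$-limit of elements $X_l\in\mathfrak M$ defines an element of $\mathfrak M$. Indeed, $X\in\mathcal N$, and we may assume that $X$ and the $X_l$ are selfadjoint. Then $X_l\to X$ on the dense set $(\mathfrak M^{\mathcal U})'\Omega_{\mathcal U}$, hence in the strong resolvent sense.

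In the next lemma we show that a Dyson series stays in an algebra by approximating its integrals by finite sums. A norm version of this technique is used in [Bu2, Appendix].

**Lemma 5.2.** *For $X\in\mathfrak A$, $t\in\mathbb R$ and fixed $R$, the sequence $\hat\alpha_t(X)$ defines an element of $\mathfrak M$.*

*Proof.* Consider first an operator $X$ of the form (2.5) and its approximants $X_\delta\in\mathfrak A$. In $X-X_\delta$ we move the parallel transports to the left. By (2.3), this produces phases which differ by $O(\delta)$. At fixed particle positions and for $|y-y'|\lesssim\delta$, the Weyl relations give
$$
\|(W(\zeta_y)-W(\zeta_{y'}))\eta\|\lesssim\|E(f_y-f_{y'})\eta\|+\|B(f'_y-f'_{y'})\eta\|+\delta\|\eta\| .
$$
The first two operators on the right are dominated by $\delta$ times local suprema of smeared fields. The number of contributing particles is bounded because of the factor $\chi(N(\vartheta))$. Hence Lemma 2.2, applied also to the adjoint, gives $|X-X_\delta|\lesssim\delta$, and so $X\in\mathfrak M$.

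By Lemma 2.1, the $\alpha^0$-translates of the basic observables and of the $\hat h_x$ therefore belong to $\mathfrak M$. Note that the potential part of $\hat h_x$ is invariant under $\alpha^0$. The same estimate shows that these translates are locally Lipschitz in time with respect to the finite volume seminorms, uniformly in $L$.

Put $I(s)=\sum_{|x|\le R}\alpha_s^0(\hat h_x)$. For $X\in\mathfrak A$ and $t>0$,
$$
\hat\alpha_t(X)=\sum_{l\ge0}i^l\int_{0\le s_1\le\dots\le s_l\le t}[I(s_1),[\dots[I(s_l),\alpha_t^0(X)]\dots]]\,ds,
$$
and similarly for $t<0$. The series converges in norm, uniformly in $L$, and the integrands lie in $\mathfrak M$.

Suppose the times $s_i$ are replaced by $L$-dependent times converging to them along $\mathcal U$. Each factor then changes by an element of $\mathcal J$. So does the integrand, since $\mathcal J$ is an ideal in $\mathcal N$. As the domain of integration is compact, the integrand is thus equicontinuous along $\mathcal U$. Its Riemann sums therefore converge to the integral in $|\cdot|$, and each term of the series belongs to $\mathfrak M$. ∎

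We can now state the main result.

**Theorem 5.3.** *Let $H$ be any Hamiltonian of the form (2.1), let $\beta>0$, and let $\omega=\lim_{\mathcal U}\omega_L$ be any limit state on $\mathfrak A$, with GNS representation $(\pi,\mathcal H_\omega,\Omega_\omega)$.*

*(i) The vector $\Omega_\omega$ is separating for $\pi(\mathfrak A)''$. There is a unique $\sigma$-weakly continuous group $\alpha^\omega$ of automorphisms of $\pi(\mathfrak A)''$ such that*
$$
\lim_{\mathcal U}\omega_L\big(\alpha_{t_1}(X_1)\cdots\alpha_{t_l}(X_l)\big)=\big\langle\Omega_\omega,\alpha^\omega_{t_1}(\pi(X_1))\cdots\alpha^\omega_{t_l}(\pi(X_l))\,\Omega_\omega\big\rangle \tag{5.1}
$$
*for all $l\in\mathbb N$, $X_i\in\mathfrak A$ and $t_i\in\mathbb R$. The vector state of $\Omega_\omega$ is a $\beta$-KMS state for $\alpha^\omega$.*

*(ii) The state $\omega$ is invariant under spatial translations, and these commute with $\alpha^\omega$. The smeared electromagnetic fields exist in the representation $\pi$ and have finite second moments. The local particle numbers $N(\vartheta)$ exist and have finite moments of all orders.*

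*(iii) If the equal time correlation functions converge along some sequence of volumes, then all time dependent correlation functions converge along that sequence.*

*Proof.* (i) Let $X\in\mathfrak A$. By the preceding lemmas, $Z_R\doteq\alpha_t(X)-\hat\alpha_t(X)$ defines an element of $\mathfrak M^{\mathcal U}$, bounded uniformly in $R$. If $Y$ is band limited, the operators $\Omega Y_L\Omega^{-1}=\alpha_{i\beta/2}(Y_L)$ are uniformly bounded. Proposition 4.3 thus gives
$$
\lim_{\mathcal U}|\omega_L(YZ_R)|\le C_Y\lim_{\mathcal U}\operatorname{av}\|\Omega Z_R\Omega\|_1\lesssim R^{-1/5}.
$$
The vectors $Y^*\Omega_{\mathcal U}$ are dense, so $Z_R\Omega_{\mathcal U}\to0$ weakly. Since $\Omega_{\mathcal U}$ is cyclic for the commutant, $Z_R\to0$ in the weak operator topology. By Lemma 5.2, $\alpha_t(X)\in\mathfrak M$. This holds for all $t$, whence $\alpha_t(\mathfrak M)=\mathfrak M$.

As $\Omega_{\mathcal U}$ is separating, restriction to the closure of $\mathfrak A\Omega_{\mathcal U}$ is an isomorphism of $\mathfrak M$ onto $\pi(\mathfrak A)''$. It carries $\alpha$ to a group $\alpha^\omega$ satisfying (5.1), and this relation determines the group. Continuity and the KMS condition are inherited from $\mathfrak M^{\mathcal U}$.

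(ii) A common translation of the $X_i$ amounts to a shift of the averaging region $\Lambda'$. This changes the finite volume expectation value in (5.1) by $O(1/L)$, which proves the first statement. Lemma 2.2 gives $|W(t\zeta)-1|\lesssim|t|$. So the fields exist, with $\Omega_\omega$ in their domains. By Proposition 3.3, the distributions of $N(\vartheta)$ in the states $\omega_L$ have uniformly bounded moments of every order. This gives the last statement.

(iii) All free ultrafilters on the given sequence yield the same state on $\mathfrak A$. They also yield the same group $\alpha^\omega$, because it is the rescaled modular group of that state. Hence the limits (5.1) do not depend on the ultrafilter. ∎

**Remark:** If charges of both signs occur, the theorem covers arbitrarily high densities. To see this, put $l$ particles with disjoint smooth orbitals into each unit cube away from the walls, and take the photon vacuum. Along each row of cubes, choose the species so that the partial sums of the charges remain bounded. Smeared strings along the rows then form a bounded field whose divergence is the charge density. Its energy bounds the Coulomb energy from above. So for $\mu_s=\mu>0$ and large $L$,
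$$
\log Z_\mu\geq\beta(\mu l/2-C_l)|\Lambda| .
$$
By convexity, $\beta\mu\langle N\rangle\ge\log Z_\mu-\log Z_0$. By Proposition 3.3, the density of $\omega$ equals $\lim_{\mathcal U}\langle N\rangle/|\Lambda|$. Since $l$ is arbitrary, this density tends to infinity with $\mu$.

## 6. Conclusions

We have constructed the equilibrium dynamics of an infinitely extended system of charges and photons. The Hilbert space determined by its time dependent correlation functions coincides with the one generated by the local observables at time zero. Thus the long range Coulomb force and the massless radiation produce no degrees of freedom outside the weak closure of these observables. No clustering or uniqueness properties were used, so the result also applies at phase transitions.

The dynamics is defined on the von Neumann algebras of the limit states. We do not claim that it acts on a state independent C\*-algebra, nor that the limit state is unique. The form factor is kept fixed, also in the Coulomb interaction, and the temperature is positive.

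The repulsion between like particles may be arbitrarily weak, but our proof needs it in Lemmas 2.2 and 3.2. It would be of interest to dispense with it for purely fermionic matter and to admit the point Coulomb potential. The latter step requires a different truncation, since the cusps of the wave functions limit the regularity expressed by Proposition 3.5.

## A. Appendix

We denote by $\psi(y)$ the annihilation field of a given species, suppressing spin indices. Thus $\psi(y)\xi$ is the wave function $\xi$ with one particle fixed at $y$, up to the usual combinatorial factor. It vanishes for $y\notin\Lambda$. If $\eta(y)$ is a vector valued function supported in $O(z,10)$, duality gives
$$
\Big\|\int\psi^*(y)\eta(y)\,dy\Big\|^2\le\int\|(N_z+1)^{1/2}\eta(y)\|^2dy . \tag{A.1}
$$

### A.1 The removal inequality

*Proof of Lemma 3.1.* For $y\in\mathbb R^3$ let $\chi_1(y)=\prod_i\chi_1(y_i)$. For each species, with charge $e$, and for $z,l\in\mathbb Z^3$, $n\in\mathbb N_0$, $k\in\pi\mathbb Z^3$, define
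$$
G_{zln}(y)\doteq\chi_1(y-z)\;\chi_1(eA_\varphi(z)-l)\;\chi_1\big(\log(1+G(y))-n\big)\,G(y),
$$
$$
X_{zlnk}\doteq8^{-1/2}\int e^{-ik\cdot y}\,G_{zln}(y)\,\psi(y)\,dy .
$$
Only points $z\in\overline\Lambda$ contribute. The index $l$ records the local value of the vector potential, so that $k-l$ is approximately the kinetic momentum. One has $G_{zln}\le e^{n+1}$. The gradient of $A_\varphi(z)$ with respect to the $q_\nu$ is uniformly bounded, so
$$
\sum G_{zln}^2=G^2,\qquad\sum|\nabla G_{zln}|^2\lesssim G^2+|\nabla G|^2 .
$$

We first compute the energy. By Parseval's identity, $\sum_k\mathcal E(X_{zlnk})=\int\mathcal E(G_{zln}(y)\psi(y))\,dy$. Write $H=H^{(j)}+T_j+g_j+O(1)$, where $H^{(j)}$ is the Hamiltonian without particle $j$. Let $\xi$ be an eigenvector of $H$ with eigenvalue $\lambda$, and let $\tilde G$ be one of the localized weights, evaluated at $y=x_j$. In the sense of forms, $\lambda\|\tilde G\xi\|^2=\operatorname{Re}\langle\tilde G^2\xi,H\xi\rangle$. So (3.5) gives
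$$
\langle\tilde G\xi,(H^{(j)}-\lambda)\tilde G\xi\rangle\le C\langle\xi,(\tilde G^2+|\nabla\tilde G|^2)\xi\rangle-\langle\xi,\tilde G^2g_j\xi\rangle-\frac{\operatorname{Re}\langle D_j\tilde G^2\xi,D_j\xi\rangle}{2m_j}.
$$
The last numerator is at least $\frac12\|\tilde GD_j\xi\|^2-2\||\nabla\tilde G|\xi\|^2$. We sum over all indices and average with the Gibbs weights, obtaining
$$
\sum\mathcal E(X_{zlnk})\le-\sum_j\frac{\|G_jD_j\Omega\|^2}{4m_j}-\Big\langle\sum_jG_j^2g_j\Big\rangle+C\Big\langle\sum_j(G_j^2+|\nabla G_j|^2)\Big\rangle . \tag{A.2}
$$
The rearrangements are justified because $H$ is bounded below and $H$ and $N$ have finite moments.

For the lower bound we use (3.2) with $\tau=4n+4\log(1+|k-l|)$. By (A.1),
$$
\|X_{zlnk}^*\Omega\|^2\lesssim e^{2n}\big\langle(N_z+1)\chi_1(eA_\varphi(z)-l)^2\big\rangle,
$$
so $\sum e^{-\tau}\|X^*_{zlnk}\Omega\|^2\lesssim|\Lambda|$. Next, $\tau\lesssim1+n+e^{-4n}|k-l|$. The terms $1+n$ contribute at most a multiple of $\langle\sum_jG_j^2\log(2+G_j)\rangle$ to $\sum\tau\|X_{zlnk}\Omega\|^2$.

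For the remaining term put $\eta(y)=G_{zln}(y)\psi(y)\Omega$ and $s_z=\sup_{O(z,2)}|\nabla A_\varphi|$. On the support of $\eta$ one has $|eA_\varphi(y)-l|\lesssim1+s_z$. At fixed values of all other variables, with norms taken in $y$,
$$
\sum_k|k-l|\,|\hat\eta(k)|^2\le\|\eta\|\,\|(-i\nabla-l)\eta\|\lesssim\|D\eta\|^2+(1+s_z)\|\eta\|^2 .
$$
For spin $1/2$ we have used $\|\sigma\cdot(-i\nabla-l)\eta\|=\|(-i\nabla-l)\eta\|$. It follows that
$$
\sum_{z,l,k}|k-l|\,\|X_{zlnk}\Omega\|^2\lesssim e^{2n}\Big\langle\sum_j(T_j+|\nabla G_j|^2)+\sum_zN_z(1+s_z)\Big\rangle .
$$
By Lemma 2.2, this is $\lesssim e^{2n}(|\Lambda|+\langle\sum_j|\nabla G_j|^2\rangle)$. We multiply by $e^{-4n}$ and sum over $n$. Combining the resulting lower bound on $\sum\mathcal E(X_{zlnk})$ with (A.2) proves the lemma. ∎

### A.2 Regularity on the magnetic length scale

*Proof of Proposition 3.5.* Fix $M$ and a species of mass $m$ and charge $e$. Let $\ell=b^{-1/2}\le1$, $z\in\Lambda^\circ$, and $y=z+\ell\eta$ with $\eta\in O(0,1)$. All constants below are independent of $b$.

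*Step 1: an equation in the radial gauge.* The eigenvalue equations of $H$ imply
$$
\big(\mathcal L+T_y+g(y)\big)\psi(y)\Omega=0 .
$$
Here $g(y)$ is the potential energy, including the chemical potential, required to add a particle at $y$ to the remaining ones. It and its derivatives are $\lesssim1+N_z+U(z)$, evaluated on the remaining particles. This and the following equations are understood between eigenvectors of $H$, where they are justified by the domain property in Sec. 2.

Let $\lambda(y)=\int_z^yA_\varphi\cdot dl$, taken along the straight segment. For $F\in C_c^\infty(\mathbb R^3)$ put
$$
\Psi_F(\eta)\doteq F\big(B_\varphi(z)/b\big)\,e^{-ie\lambda(y)}\,\psi(y)\Omega .
$$
Conjugation with $e^{-ie\lambda(y)}$ replaces $A_\varphi(y)$ in $T_y$ by
$$
a(y)=-(y-z)\times\int_0^1\tau\,B_\varphi(z+\tau(y-z))\,d\tau .
$$
It also adds to $\mathcal L$ the operator $-e\int_z^yE^\perp_\varphi\cdot dl$ and a numerical function with bounded derivatives.

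Commuting $F(B_\varphi(z)/b)$ through $H_f$ and this line integral produces derivatives of $F$ of order at most two. Their coefficients are bounded numerical functions or components of $b^{-1}\operatorname{curl}E^\perp_\varphi(z)$. After multiplication by $2m\ell^2$ we arrive at
$$
(2m\ell^2\mathcal L-\Delta_\eta)\Psi_F=\sum C(\eta)\,\partial_\eta^\gamma\Psi_{F'},\qquad|\gamma|\le1. \tag{A.3}
$$
The sum is finite, and $F'$ runs through $F$ and its first and second derivatives.

*Step 2: the coefficients.* Put $d=M+5$ and
$$
Z_1\doteq\big(1+N_z+U(z)+\|\nabla B_\varphi\|_{C^d(O(z,1))}\big)^2,\qquad Z_2\doteq1+\|E_\varphi^\perp\|^2_{H^{d+3}(O(z,1))}.
$$
The coefficients involving the magnetic field are multiples of $\ell a$, $\ell^2\operatorname{div}a$, $\ell^2a^2$ and $\ell^2\sigma\cdot B_\varphi$. They may be restricted to the set where $B_\varphi(z)/b\in\operatorname{supp}F$. There $\ell^2|B_\varphi(z)|\lesssim1$, which is the reason for our choice of $\ell$. So for each coefficient $C$ there is an $i\in\{1,2\}$ such that $C(\eta)Z_i^{-1}$ and its first $d$ derivatives are uniformly bounded operators.

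For functions of $z$ and $\eta$ with Hilbert–Schmidt values, let
$$
[\Psi]_\sigma^2\doteq|\Lambda|^{-1}\int_{\Lambda^\circ}\|\Psi\|^2_{H^\sigma(\mathbb R^3)}\,dz .
$$
For all $\theta\in C_c^\infty(O(0,1))$, all $F$, and all $p\geq0$, we claim that
$$
[Z_i^p\,\theta\Psi_F]_0\lesssim1. \tag{A.4}
$$
The factor $Fe^{-ie\lambda}$ commutes with $Z_1$. By Fourier transformation of $F$, it is also a superposition, with a rapidly decreasing weight, of Weyl operators which shift $E^\perp_\varphi$ by smooth functions. So this factor can be dropped in both cases at the cost of a constant.

For fixed $\eta$ we then substitute $y$ for $z$. The integral becomes the expectation of a sum over particles. Note that restoring the particle at $y$ changes $U$ only by a bounded amount. Hence (A.4) follows from Propositions 3.3 and 3.4 and the Cauchy–Schwarz inequality.

*Step 3: gain of regularity.* Let $\mathcal R\doteq(2m\ell^2\mathcal L-\Delta_\eta)\,\theta\Psi_F$. The Fourier transform of $\theta\Psi_F$ has the form $k\mapsto X_k\Omega$, and (A.1) gives $\|X_k^*\Omega\|^2\lesssim\ell^{-3}\langle N_z+1\rangle$.

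On the spectral subspace where $2m\ell^2\mathcal L\geq-k^2/2$, we invert $2m\ell^2\mathcal L+k^2$. On its complement we use (3.1). For $|k|\geq1$ this yields
$$
\|X_k\Omega\|^2\lesssim|k|^{-4}\|\hat{\mathcal R}(k)\|^2+\ell^{-3}e^{-\beta k^2/(4m\ell^2)}\langle N_z+1\rangle .
$$
The last prefactor is $\lesssim e^{-\beta k^2/(8m)}$, uniformly in $\ell\le1$. The region $|k|\le1$ is controlled by (A.4).

Choose $\theta'\in C_c^\infty(O(0,1))$ equal to $1$ near $\operatorname{supp}\theta$. By (A.3) and the bounds on its coefficients,
$$
[\theta\Psi_F]_{\sigma+2}\lesssim1+\sum_{i,F'}[Z_i\,\theta'\Psi_{F'}]_{\sigma+1},\qquad-1\le\sigma\le M. \tag{A.5}
$$

*Step 4: iteration.* Relations (A.4) and (A.5), with $\sigma=-1$, show that $[\theta\Psi_F]_1\lesssim1$ for all $\theta,F$. Suppose that $[\theta\Psi_F]_\sigma\lesssim1$ for some $\sigma\geq1$ and all $\theta,F$. The operators $Z_i$ do not depend on $\eta$, and Young's inequality gives
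$$
Z_i\,(1+|k|)^{\sigma-1/2}\le Z_i^{2\sigma}+(1+|k|)^\sigma .
$$
By (A.4), it follows that $[Z_i\theta'\Psi_{F'}]_{\sigma-1/2}\lesssim1$. Then (A.5) yields $[\theta\Psi_F]_{\sigma+1/2}\lesssim1$. After finitely many steps we reach $[\theta\Psi_F]_{M+2}\lesssim1$.

Since $M$ and $b$ are arbitrary, $\psi(y)\Omega$ is smooth in $y\in\Lambda^\circ$ for almost all values of the other variables. Along straight lines through $z$, the radial gauge turns covariant derivatives into ordinary ones. Hence
$$
F\big(B_\varphi(z)/b\big)\,(\Pi_k^M\psi)(z)\,\Omega=\ell^{-M}\big((-i\partial_{\eta_k})^M\Psi_F\big)(0).
$$
We take $F=F_0$ and $\theta=1$ near the origin, apply the Sobolev inequality in $\eta$, and integrate the squared norm over $z\in\Lambda^\circ$. The result is $\lesssim\ell^{-2M}|\Lambda|=b^M|\Lambda|$. Summation over the species completes the proof. ∎
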